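# On the necessity of the bias-variance trade-off in convex models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lower bounds for the bias-variance trade-off are known for linear functionals and for a few particular parameter spaces. We determine when the trade-off is unavoidable for an arbitrary compact convex parameter space in the Gaussian sequence model. Call the minimax risk divided by the noise variance the effective dimension. A rate-optimal estimator with negligible bias exists if and only if a linear subspace whose dimension is of that order carries asymptotically all of the risk. We also identify the exact price of removing the bias. Under a regularity condition on the rate, a rate-optimal estimator with negligible variance exists if and only if every such subspace carries a vanishing fraction of the risk. Consequently, on every convex class with minimax rate $n^{-\alpha}$ and $1/2<\alpha<1$, all estimators obey the classical trade-off. The threshold $1/2$ is exact. The criterion for the bias and the lower bounds for the variance extend to density estimation and random design regression. The main tool is a dimension-free bias reduction by random translations.

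## 1. Introduction

Which estimation problems force a good estimator to balance squared bias and variance? The balance appears in the analysis of almost every smoothing method, but such an analysis says nothing about other methods. The question matters for confidence sets and for averaging estimators across machines, both of which need a small bias. It also matters for overparametrized methods, where no parameter count indicates the size of either term.

Low [12] found the exact trade-off for a real-valued linear functional over a convex class in Gaussian noise. Related results for real-valued targets are in [5, 11, 16, 17]. Derumigny and Schmidt-Hieber [2] introduced general change of expectation inequalities and obtained lower bounds for estimating a whole function or vector; see also [3]. They proved that the integrated squared bias and the integrated variance must be balanced on Sobolev balls of integer smoothness. For sparse vectors they showed that the bias is unavoidable, whereas the variance can be of smaller order. Their proofs use rotation invariance and a count of supports, respectively, and do not explain what separates the two cases. For general convex classes, Kur, Putterman and Rakhlin [9] showed that the variance of least squares lies between the square of the minimax rate and the minimax rate. We are not aware of a criterion that covers all estimators on a general class.

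This article gives such criteria for convex parameter spaces. Let $R(\sigma)$ be the minimax risk at noise level $\sigma=n^{-1/2}$, and call $D(\sigma)=R(\sigma)/\sigma^2$ the effective dimension. Bias and variance are understood in the worst-case sense of [2, Theorem 5.1]. There are three main results.

1. The bias can be avoided exactly when the problem is parametric up to a negligible remainder. This means that, outside a subspace of dimension $O(D(\sigma))$, the parameter can be estimated with risk $o(R(\sigma))$. The property can be read off from the function $D$ alone (Theorem 3.1).
2. Under a regularity condition on $R$, the variance can be avoided exactly when every projection of rank $O(D(\sigma))$ can be estimated with risk $o(R(\sigma))$ (Theorem 4.1).
3. If the metric entropy is of order $\varepsilon^{-p}$ with $0<p<2$, then every estimator with sufficiently small bias satisfies
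$$(\text{worst-case bias})^{p}\times\text{worst-case variance}\gtrsim 1/n$$
(Theorem 5.1). No structure other than convexity is required.

For rate-optimal estimators this gives the following picture.

| Minimax rate | Squared bias | Variance |
|---|---|---|
| $n^{-1}\times$ slowly varying | can be negligible | of the order of the risk |
| $n^{-\alpha}$, $1/2<\alpha<1$ | of the order of the risk | of the order of the risk |
| $n^{-\alpha}$, $0<\alpha\le 1/2$ | of the order of the risk | negligible on some classes, not on others |

The proofs compare estimators at different noise levels. One comparison is elementary: averaging over independent samples reduces the variance and leaves the bias unchanged. Kamath et al. [8] used this to derive lower bounds under differential privacy. The new comparison goes in the opposite direction. On a convex set, averaging over suitable random translations reduces the bias without increasing the variance. The idea of averaging over translations comes from the Hunt–Stein theorem [10]. In high dimension, however, no approximately invariant distribution fits into a bounded multiple of the parameter space. We use the orthogonality of the Hoeffding decomposition [6] in place of invariance.

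Section 2 states the general inequalities. Sections 3 and 4 treat the bias and the variance. Section 5 considers polynomial rates, Section 6 covers models with i.i.d. observations, and Section 7 discusses the scope of the results. The proofs are in the Appendix.

*Notation:* We write $\|\cdot\|$ for Hilbert space norms, and $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_{\rm op}$ for the Hilbert–Schmidt and operator norms. For a random vector, $\operatorname{Var}(U)=E\|U-EU\|^2$. All projections are orthogonal. An $\varepsilon$-packing of a compact set is a maximal subset with mutual distances larger than $\varepsilon$. It is finite and is an $\varepsilon$-net.

## 2. General inequalities for bias and variance

### 2.1. The model

We observe
$$X=\theta+\sigma Z,\qquad \theta\in\Theta\subset\ell_2,$$
where $Z$ is a sequence of independent standard normal variables. Throughout, **$\Theta$ is compact and convex** and has more than one point. This includes the Gaussian white noise model and fixed design regression with prediction loss.

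The target is $T\theta$, where $T$ is a linear map from the span of $\Theta$ into a separable Hilbert space and is continuous on $\Theta$. The main case is the identity $T=I$. Other choices give linear functionals and inverse problems. For an estimator $f=f(X)$, set
$$B(f)=\sup_{\theta\in\Theta}\|E_\theta f-T\theta\|,\qquad V(f)=\sup_{\theta\in\Theta}\operatorname{Var}_\theta(f).$$
The minimax risk and the bias-variance frontier are
$$R(\sigma;T)=\inf_f\sup_{\theta\in\Theta}E_\theta\|f-T\theta\|^2,\qquad \mathcal V_\sigma(b)=\inf\{V(f):B(f)^2<b\}.$$
We abbreviate $R(\sigma)=R(\sigma;I)$ and $D(\sigma)=R(\sigma)/\sigma^2$. A family of estimators of $\theta$ is *rate-optimal* if its maximal risk is $O(R(\sigma))$ as $\sigma\to0$.

Adding noise to the data, and contracting $\Theta$ towards one of its points, show respectively that
$$R(\sigma;T)\le R(\lambda\sigma;T)\le\lambda^2R(\sigma;T),\qquad\lambda\ge1.\tag{2.1}$$
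Thus $R$ is non-decreasing and $D$ is non-increasing.

### 2.2. Changing the noise level

**Theorem 2.1.** *For all $\sigma,b>0$ and all positive integers $N$,*
$$\text{(i)}\quad \mathcal V_{\sigma/\sqrt N}(b)\le \frac{\mathcal V_\sigma(b)}N,\qquad\qquad\text{(ii)}\quad \mathcal V_{N\sigma}(Nb)\le N^2\,\mathcal V_\sigma(b).$$

The content of (ii) is the factor $N$ in front of $b$. Rescaling an estimator would give only $N^2b$. The theorem implies that every estimator at noise level $\sigma$ satisfies
$$R(\sigma/\sqrt N;T)\le B(f)^2+\frac{V(f)}N,\qquad R(N\sigma;T)\le NB(f)^2+N^2V(f).\tag{2.2}$$
The first inequality prevents the bias from being small, and the second prevents the variance from being small.

Part (ii) also constructs estimators. Applying it to a nearly minimax estimator at noise level $\sigma/N$ gives
$$\mathcal V_\sigma(b)\le N^2R(\sigma/N;T)\qquad\text{whenever } b>NR(\sigma/N;T).\tag{2.3}$$
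For $T=I$, (2.2) and (2.3) yield
$$D(\sigma/\sqrt N)\le\inf_f\frac{NB(f)^2+V(f)}{\sigma^2}\le 2D(\sigma/N).$$
Giving the squared bias weight $N$ therefore costs the effective dimension at a sample size between $Nn$ and $N^2n$.

### 2.3. Extracting a linear part

If $M$ is a Hilbert–Schmidt operator, then $MX$ is an unbiased estimator of $M\theta$ with variance $\sigma^2\|M\|_{\rm HS}^2$. The next result splits the target into such a part and a remainder that is easy to estimate.

**Theorem 2.2.** *For every $\sigma>0$ and every positive integer $L$,*
$$\inf_M\Big\{\sigma^2\|M\|_{\rm HS}^2+L\,R(\sigma;T-M)\Big\}\le L^3R(\sigma/L^{3/2};T).$$

### 2.4. A noise-free description of the variance

For a real function $u$ on $\Theta$, let $\operatorname{lip}u(\theta)=\limsup_{\theta'\to\theta}|u(\theta')-u(\theta)|/\|\theta'-\theta\|$. For a Lipschitz map $m$ from $\Theta$ into a Hilbert space, define
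$$S(m)^2=\sup_{\theta\in\Theta}\ \sup_{(w_j)}\ \sum_j\big(\operatorname{lip}\langle m,w_j\rangle(\theta)\big)^2,$$
where $(w_j)$ ranges over orthonormal systems. For a smooth map on a convex body, $S(m)$ is the largest Hilbert–Schmidt norm of the Jacobian. Set
$$\mathcal W(b)=\inf\Big\{S(m)^2:\ m:\Theta\to\ell_2\text{ Lipschitz},\ \sup_{\theta\in\Theta}\|m(\theta)-\theta\|^2<b\Big\}.$$

**Theorem 2.3.** *Let $T=I$. There is a universal constant $C$ such that, for all $\sigma,b>0$,*
$$\sigma^2\mathcal W(b)\le\mathcal V_\sigma(b),\qquad\mathcal V_\sigma\big(2b+CR(\sigma)\big)\le4\sigma^2\mathcal W(b).$$

Once the squared bias exceeds a multiple of the minimax risk, the frontier is thus described by $\sigma^2$ times a function that depends only on $\Theta$.

## 3. When the bias can be avoided

In the next theorem $\sigma\to0$, possibly along a sequence. The set $\Theta$, the map $T$ and the number $v>0$ may all depend on $\sigma$, so high-dimensional asymptotics are included.

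**Theorem 3.1.** *The following statements are equivalent.*

*(a) There are estimators with $B(f)^2=o(v)$ and $V(f)\le(1+o(1))v$.*

*(b) For every fixed $\lambda\ge1$, we have $\lambda^2R(\sigma/\lambda;T)\le(1+o(1))v$.*

*(c) There are operators $M$ with $\sigma^2\|M\|_{\rm HS}^2\le(1+o(1))v$ and $R(\sigma;T-M)=o(v)$.*

*If $T=I$, the operators in (c) can be chosen to be projections.*

For $T=I$, any method with negligible bias and variance $v$ is therefore matched by a simple one. This is ordinary least squares on a deterministic subspace of dimension at most $(1+o(1))v/\sigma^2$, plus an estimator of the remaining component whose error is negligible.

Now fix $\Theta$ and let $T=I$ for the rest of the main text. Define
$$\overline\kappa=\lim_{\lambda\to\infty}\limsup_{\sigma\to0}\frac{D(\sigma/\lambda)}{D(\sigma)},\qquad\underline\kappa=\lim_{\lambda\to\infty}\liminf_{\sigma\to0}\frac{D(\sigma/\lambda)}{D(\sigma)}.$$
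By (2.1), both limits exist in $[1,\infty]$.

**Corollary 3.2.** *(i) Let $1\le a<\infty$. Estimators with $B(f)^2=o(R(\sigma))$ and maximal risk at most $(a+o(1))R(\sigma)$ exist if and only if $a\ge\overline\kappa$.*

*(ii) Every rate-optimal family satisfies $B(f)^2\gtrsim R(\sigma)$ as $\sigma\to0$ if and only if $\underline\kappa=\infty$.*

Thus $\overline\kappa$ is the exact price of removing the bias. A negligible bias is compatible with rate optimality exactly when $\overline\kappa<\infty$. It is compatible with the minimax constant exactly when $D$ is slowly varying. The order of $R$ is determined by the local metric entropy [15], so finiteness of $\overline\kappa$ is a geometric property of $\Theta$.

## 4. When the variance can be avoided

The largest fraction of the risk carried by a subspace of the effective dimension is
$$\varphi(\sigma)=\sup\Big\{\frac{R(\sigma;P)}{R(\sigma)}:\ P\text{ a projection of rank at most }\lceil D(\sigma)\rceil\Big\}\in[0,1].$$
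We impose the regularity condition
$$\lim_{\lambda\to\infty}\limsup_{\sigma\to0}\frac{R(\sigma/\lambda)}{R(\sigma)}=0.\tag{4.1}$$
It holds whenever $R(\sigma)$ is of the order of a positive power of $\sigma$ times a slowly varying factor.

**Theorem 4.1.** *Assume (4.1).*

*(i) A rate-optimal family with $V(f)=o(R(\sigma))$ exists if and only if $\varphi(\sigma)\to0$.*

*(ii) Every rate-optimal family satisfies $V(f)\gtrsim R(\sigma)$ as $\sigma\to0$ if and only if $\liminf_{\sigma\to0}\varphi(\sigma)>0$.*

Together with Corollary 3.2, this answers the opening question.

**Corollary 4.2.** *Assume (4.1). Every rate-optimal family satisfies $B(f)^2\asymp V(f)$ as $\sigma\to0$ if and only if $\underline\kappa=\infty$ and $\liminf_{\sigma\to0}\varphi(\sigma)>0$.*

Theorem 4.1 follows from two non-asymptotic bounds, which do not need (4.1).

**Proposition 4.3.** *There is a universal constant $C$ such that the following holds for $\sigma\le\operatorname{diam}\Theta$.*

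*(i) For every $b>0$, we have $\varphi(\sigma)^2R(\sigma)\le C\big(b+\sigma^2\mathcal W(b)\big)$.*

*(ii) There is an estimator with maximal risk at most $CR(\sigma)$ and*
$$V(f)\le CR(\sigma)\inf_{\lambda\ge1}\Big\{\sqrt{R(\sigma/\lambda)/R(\sigma)}+\lambda\sqrt{\varphi(\sigma)}\Big\}.$$

## 5. The bias-variance trade-off for polynomial rates

Suppose that
$$R(\sigma)\asymp\sigma^{2\alpha},\qquad0<\sigma\le1,\tag{5.1}$$
for some $0<\alpha<1$. Then $\underline\kappa=\infty$, so the bias is unavoidable. If $\alpha>1/2$, the variance is unavoidable as well, and $\varphi$ does not have to be computed.

**Theorem 5.1.** *Assume (5.1) with $1/2<\alpha<1$. There are constants $b_0,c,C>0$, depending only on $\alpha$ and the constants in (5.1), with the following properties.*

*(i) For all $\sigma>0$ and $0<b\le b_0$,*
$$\mathcal V_\sigma(b)\ge\sigma^2\mathcal W(b)\ge c\,\sigma^2b^{-(1-\alpha)/\alpha}.$$
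*In particular, every rate-optimal family satisfies $B(f)^2\asymp V(f)\asymp\sigma^{2\alpha}$.*

*(ii) For $\sigma\le1$,*
$$\mathcal V_\sigma(b)\le C\begin{cases}\sigma^2b^{-(1-\alpha)/\alpha},&\sigma^{2\alpha}\le b\le b_0,\\[2pt]\sigma^{2\alpha}(\sigma^{2\alpha}/b)^{(2-2\alpha)/(2\alpha-1)},&0<b\le\sigma^{2\alpha}.\end{cases}$$

If the logarithm of the $\varepsilon$-covering number of $\Theta$ is of order $\varepsilon^{-p}$, then (5.1) holds with $\alpha=2/(2+p)$; see [19]. The condition $\alpha>1/2$ becomes the Donsker condition $p<2$, and part (i) reads $B(f)^pV(f)\gtrsim1/n$. For Sobolev balls, $p=1/\beta$, which recovers the order in [2, Theorem 5.1]. The result also covers:

- bounded monotone functions and balls of functions of bounded variation, with $p=1$;
- bounded convex functions on $[0,1]^d$ for $d\le3$, with $p=d/2$ [7];
- shallow ReLU networks of unlimited width and bounded variation norm in any dimension $d$, with $p=2d/(d+3)$ [18].

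The same threshold $p=2$ appears in the comparison of entropy with volumes of projections by Milman and Pisier [14].

Neither the exponents nor the threshold in Theorem 5.1 can be improved.

**Theorem 5.2.** *(i) Let $\beta>1/2$ and $\alpha=2\beta/(2\beta+1)$. The sets*
$$\Theta_2=\Big\{\sum_jj^{2\beta}\theta_j^2\le1\Big\},\qquad\Theta_1=\Big\{\sum_jj^{\beta-1/2}|\theta_j|\le1\Big\}$$
*both satisfy (5.1). On $\Theta_2$, the lower bound of Theorem 5.1 is attained up to a constant for all $b\le b_0$. On $\Theta_1$, the upper bound is attained up to a constant for small $\sigma$ and $\sigma^2\le b\le\sigma^{2\alpha}$.*

*(ii) For every $0<\alpha\le1/2$, there is a compact convex set that satisfies (5.1) and admits a rate-optimal family with $V(f)=o(R(\sigma))$.*

Classes with the same minimax rate can thus differ greatly in the cost of undersmoothing. For $\beta=1$, reducing the bias below its rate-optimal value by a large factor $t$ inflates the variance by order $t$ on $\Theta_2$ and by order $t^4$ on $\Theta_1$.

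## 6. The bias-variance trade-off for density estimation and regression

Let $\Theta$ be fixed as before, and suppose that we observe $n$ independent draws from a distribution $Q_\theta$. Assume that, for some constant $A$,
$$\chi^2(Q_{\theta'},Q_\theta)\le A\|\theta'-\theta\|^2,\qquad\theta,\theta'\in\Theta.\tag{6.1}$$
Assume also that for every unit vector $u$ there is a statistic $Y_u$ of one observation with
$$E_\theta Y_u=\langle\theta,u\rangle,\qquad\operatorname{Var}_\theta(Y_u)\le A,\qquad\theta\in\Theta.\tag{6.2}$$

Identify a separable space $L^2(\mu)$ with $\ell_2$. Both conditions hold for $\mu$-densities that are uniformly bounded above and away from zero, with $Y_u=u(x)$ for an observation $x$. They also hold for regression with known design distribution $\mu$, Gaussian errors and uniformly bounded regression functions, with $Y_u=yu(x)$ for an observation $(x,y)$.

Write $R_n^*$ for the minimax risk in this model, to which rate optimality now refers. The quantities $R,\overline\kappa,\underline\kappa,\varphi$ and $\mathcal W$ keep their earlier meaning.

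**Theorem 6.1.** *Assume (6.1) and (6.2). Then $R_n^*\asymp R(n^{-1/2})$, and the following holds.*

*(i) Rate-optimal estimators with $B(f)^2=o(R_n^*)$ exist if and only if $\overline\kappa<\infty$. If $\underline\kappa=\infty$, all rate-optimal estimators satisfy $B(f)^2\gtrsim R_n^*$.*

*(ii) Every estimator with $B(f)^2<b$ has $V(f)\ge\mathcal W(b)/(An)$. Hence the lower bound of Theorem 5.1 holds with $\sigma^2=1/(An)$. If (4.1) holds and $\liminf_{\sigma\to0}\varphi(\sigma)>0$, all rate-optimal estimators satisfy $V(f)\gtrsim R_n^*$.*

## 7. Discussion

### 7.1. The role of convexity

The averaging inequality in Theorem 2.1(i) holds for every parameter space. Its converse, the implication from (b) to (a) in Theorem 3.1, does not. The $s$-sparse vectors form a cone, so their effective dimension does not depend on $\sigma$. Nevertheless, when $s$ is small relative to the dimension, no rate-optimal estimator has negligible bias [2, Theorem 6.1]. Our lower bounds do apply to any non-convex class that contains a compact convex subclass with the same minimax rate, provided the subclass meets the stated conditions.

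### 7.2. What remains open

Theorem 5.2 shows that the minimax rate does not determine the frontier for $b\ll R(\sigma)$. In that range we have the best bounds that can be stated in terms of the rate exponent $\alpha\in(1/2,1)$, but no formula for each individual class. The estimator with negligible variance in Proposition 4.3 uses Gaussian noise, and we have not constructed a counterpart in the models of Section 6. Finally, all results concern squared Hilbert space loss and worst-case bias and variance.

## Appendix A. Proofs for Section 2

We begin with three standard tools. Lemmas A.1 and A.3 apply to any model $(P_\theta)_{\theta\in\Theta}$. Their divergence conditions hold with equality in the Gaussian model.

**Lemma A.1.** *Suppose that $\chi^2(P_{\theta'},P_\theta)\le\exp(\|\theta'-\theta\|^2/\sigma^2)-1$ on $\Theta$. If $V(f)<\infty$, then $m(\theta)=E_\theta f$ is Lipschitz with constant $\sqrt{V(f)}/\sigma$, and $S(m)^2\le V(f)/\sigma^2$.*

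*Proof.* The $\chi^2$ change of expectation inequality [2, Lemma 2.1] gives, for every vector $w$,
$$\langle m(\theta')-m(\theta),w\rangle^2\le\big(e^{\|\theta'-\theta\|^2/\sigma^2}-1\big)\operatorname{Var}_\theta\langle f,w\rangle .$$
Letting $\theta'\to\theta$ and then summing over an orthonormal system bounds $S(m)$. Summing over a basis first, and subdividing the segment from $\theta$ to $\theta'$ into short pieces, gives the Lipschitz constant. ∎

**Lemma A.2.** *Let $\mathcal F$ be a convex set, and let $\ell(f,\theta)\in[0,\infty)$ be convex in $f\in\mathcal F$. Suppose that for every finitely supported prior $\pi$, some $f\in\mathcal F$ has $\int\ell(f,\theta)\,d\pi(\theta)\le a$. Then $\inf_{f\in\mathcal F}\max_{\theta\in\Theta_0}\ell(f,\theta)\le a$ for every finite $\Theta_0\subset\Theta$.*

*Proof.* The vectors in $\mathbb R^{\Theta_0}$ that dominate some $\ell(f,\cdot)$ form a convex set. If this set misses $(-\infty,a+\eta)^{\Theta_0}$ for some $\eta>0$, a separating hyperplane yields a prior with $\int\ell(f,\theta)\,d\pi\ge a+\eta$ for all $f$. ∎

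In the Gaussian model, $\operatorname{TV}(P_\theta,P_{\theta'})\le\|\theta-\theta'\|/(2\sigma)$. The risk functions of uniformly bounded estimators are therefore uniformly equicontinuous on $\Theta$. Applying Lemma A.2 on fine nets shows in particular that $R(\sigma;T)$ is the supremum of the Bayes risks of finitely supported priors.

**Lemma A.3.** *Suppose that $\operatorname{KL}(P_{\theta'},P_\theta)\le\|\theta'-\theta\|^2/(2\sigma^2)$ on $\Theta$, and let $\rho$ be the minimax risk for $T\theta$. Let $a_1,\dots,a_J\in\Theta$ lie within distance $t$ of a point of $\Theta$, with $\|Ta_i-Ta_j\|>8\sqrt\rho$ for $i\ne j$. Then $\log J\le t^2/\sigma^2$. Moreover, for $T=I$,*
$$8\sqrt\rho\ge\min(\sigma/2,\operatorname{diam}\Theta).\tag{A.1}$$

*Proof.* Let $J\ge2$. By Markov's inequality, a nearly minimax estimator identifies a uniformly drawn index with error probability at most $1/16$. The binary entropy of $1/16$ is below $0.24$. By Fano's inequality, the mutual information is therefore at least $\frac{15}{16}\log J-0.24\ge\frac12\log J$. It is also at most $t^2/(2\sigma^2)$. For (A.1), take two points at distance $t=\min(\sigma/2,\operatorname{diam}\Theta)$ and note that $\log2>1/4$. ∎

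**Proof of Theorem 2.1.** Let $f$ be an estimator at noise level $\sigma$ with $B(f)^2<b$ and $V(f)<\infty$.

*(i)* The average of $f$ over $N$ independent observations has the same bias as $f$ and variance at most $V(f)/N$. The mean of these observations is sufficient and has noise level $\sigma/\sqrt N$. Conditioning on it proves the claim.

*(ii)* Let $X=\theta+N\sigma Z$, and write $\beta(\theta)=E_\theta f-T\theta$ for the bias of $f$ at noise level $\sigma$. For $u\in(N-1)\Theta$, define
$$f_u(X)=Nf\Big(\frac{X+u}N\Big)-Tu.$$
By convexity, $(\theta+u)/N\in\Theta$. Hence $f_u$ has bias $N\beta((\theta+u)/N)$ and variance at most $N^2V(f)$. Let $\mathcal F$ consist of the finite convex combinations of the $f_u$, shifted by arbitrary constant vectors. This is a convex class, and all its members have variance at most $N^2V(f)$.

Fix a finitely supported prior $\pi$. Let $\vartheta_1,\dots,\vartheta_N$ be independent with law $\pi$, and let $\bar\vartheta$ be their mean. Average $f_u$ over the law of $u=\vartheta_2+\dots+\vartheta_N$, and subtract the constant $NE\beta(\bar\vartheta)$. The resulting member of $\mathcal F$ has bias $N\beta_1(\theta)$, where
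$$\beta_1(\theta)=E\big[\beta(\bar\vartheta)\mid\vartheta_1=\theta\big]-E\beta(\bar\vartheta).$$
The vectors $\beta_1(\vartheta_1),\dots,\beta_1(\vartheta_N)$ are the projections of $\beta(\bar\vartheta)$ onto $N$ mutually orthogonal subspaces of $L^2$, and they have equal norms. Thus $NE\|\beta_1(\vartheta_1)\|^2\le B(f)^2$, that is,
$$\int\|N\beta_1(\theta)\|^2\,d\pi(\theta)\le NB(f)^2.$$

By Lemma A.2, for every finite $\Theta_0$ and every $\eta>0$, some member of $\mathcal F$ has squared bias at most $NB(f)^2+\eta$ on $\Theta_0$. By Lemma A.1 and the uniform continuity of $T$, the bias functions of the members of $\mathcal F$ are uniformly equicontinuous. Taking $\Theta_0$ to be a fine net and $\eta$ small gives a member whose worst-case squared bias on $\Theta$ is below $Nb$. ∎

**Proof of Theorem 2.2.** Set $N=L^2$ and $\tau=\sigma/L^{3/2}$. Let $f$ be an estimator at noise level $\tau$ with maximal risk $\rho<\infty$. Fix a finitely supported prior and take $\vartheta_1,\dots,\vartheta_N$ and $\bar\vartheta$ as above. Let $X=\vartheta_1+\sigma Z$ and $U=\vartheta_2+\dots+\vartheta_N$. For an independent copy $Z'$ of $Z$, the sequence $G=(Z+\sqrt{L-1}\,Z')/\sqrt L$ is standard normal, and
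$$\frac{X+\sigma\sqrt{L-1}\,Z'+U}{N}=\bar\vartheta+\tau G.$$

The error $\xi=N\big(f(\bar\vartheta+\tau G)-T\bar\vartheta\big)$ satisfies $E\|\xi\|^2\le L^4\rho$. Expanding $E[\xi\mid G]$ in Hermite polynomials gives an orthogonal decomposition
$$\xi=c+\sum_ja_jG_j+\xi_2(G)+\xi_3,$$
where $\xi_2$ contains the terms of degree at least two and $E[\xi_3\mid G]=0$.

Conditioning on $Z$ multiplies the norm of the degree $k$ component by $L^{-k/2}$. Hence $E\|E[\xi_2\mid Z]\|^2\le L^{-2}E\|\xi_2\|^2$. Given $G$, the vector $\xi_3$ is a centred symmetric function of $\vartheta_1,\dots,\vartheta_N$. Jensen's inequality and the orthogonality argument of the previous proof give
$$E\big\|E[\xi_3\mid\vartheta_1,Z]\big\|^2\le E\big\|E[\xi_3\mid\vartheta_1,G]\big\|^2\le L^{-2}E\|\xi_3\|^2 .$$

Let $M$ map the $j$-th unit vector to $a_j/(\sigma\sqrt L)$, and define the estimator
$$h(X)=E\Big[Nf\Big(\frac{X+\sigma\sqrt{L-1}\,Z'+U}N\Big)-TU\ \Big|\ X\Big]-c-MX.$$
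Then
$$h(X)-(T-M)\vartheta_1=E[\xi_2\mid Z]+E[\xi_3\mid\vartheta_1,Z].$$
The two terms on the right are orthogonal, because $E[\xi_3\mid Z]=0$. Consequently,
$$\sigma^2\|M\|_{\rm HS}^2+L\,E\|h(X)-(T-M)\vartheta_1\|^2\le\frac1L\Big(\sum_j\|a_j\|^2+E\|\xi_2\|^2+E\|\xi_3\|^2\Big)\le L^3\rho .$$

In particular, $\|M\|_{\rm HS}\le K:=\sqrt{L^3\rho}/\sigma$. Projecting $h$ onto the centred ball of radius $\sup_\Theta(\|T\theta\|+K\|\theta\|)$ does not increase its error. The pairs $(M,h)$ that obey these two bounds form a convex set. On this set, the loss
$$\sigma^2\|M\|_{\rm HS}^2+L\,E_\theta\|h-(T-M)\theta\|^2$$
is convex in $(M,h)$ and uniformly equicontinuous in $\theta$. Lemma A.2, applied on fine nets, bounds the infimum in the theorem by $L^3\rho$. Finally, let $\rho\downarrow R(\tau;T)$. ∎

The proof of Theorem 2.3 needs a rate-optimal estimator that is Lipschitz in the data. For a finite-dimensional subspace $F$ with projection $P_F$, write $X_F=P_FX$ and $Z_F=P_FZ$.

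**Lemma A.4.** *Let $\mathcal N\subset\Theta$ be a finite $\varepsilon$-net such that*
$$\#\{a'\in\mathcal N:\|a'-a\|\le t\}\le\exp\big(t^2/(64\sigma^2)\big)\qquad\text{for all } a\in\mathcal N,\ t>0.$$
*Let $F$ be the span of $\mathcal N$. There is a $2$-Lipschitz map $g:F\to\Theta$ with $\sup_\theta E_\theta\|g(X_F)-\theta\|^2\le9(\varepsilon+\sigma)^2$.*

*Moreover, for every $\sigma>0$ there are a finite-dimensional $F$ and a $2$-Lipschitz $g:F\to\Theta$ with maximal risk at most $CR(\sigma)$, where $C$ is universal.*

*Proof.* For $a\in\mathcal N$, let
$$F_a=\{x\in F:\langle x-a,a'-a\rangle\le\|a'-a\|^2/4\ \text{ for all } a'\in\mathcal N\}.$$
If $x\in F_a$ and $y\in F_{a'}$, then $\langle y-x,a'-a\rangle\ge\|a'-a\|^2/2$, so that $\|a'-a\|\le2\|y-x\|$. The map that equals $a$ on $F_a$ is thus well defined and $2$-Lipschitz. By Kirszbraun's theorem it extends to $F$ with the same constant. Let $g$ be this extension followed by the nearest point map onto the convex hull of $\mathcal N$.

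The $i$-th nearest neighbour $a'\neq a$ of $a$ satisfies $\exp(\|a'-a\|^2/(64\sigma^2))\ge i+1$. Hence
$$P(a+\sigma Z_F\notin F_a)\le\frac12\sum_{a'\ne a}e^{-\|a'-a\|^2/(32\sigma^2)}\le\frac12\sum_{i\ge1}(i+1)^{-2}\le\frac12 .$$
The variable $H=\|g(a+\sigma Z_F)-a\|$ therefore vanishes with probability at least $1/2$. The Cauchy–Schwarz inequality gives $(EH)^2\le EH^2/2$. By the Gaussian Poincaré inequality, $EH^2\le2\operatorname{Var}(H)\le8\sigma^2$. If $\|\theta-a\|\le\varepsilon$, then $\|g(X_F)-\theta\|\le3\varepsilon+H$. This proves the first claim.

For the second, let $\mathcal N$ be an $\varepsilon$-packing with $\varepsilon=64\sqrt{R(\sigma)}\ge8\sqrt{R(8\sigma)}$. It satisfies the hypothesis by Lemma A.3 at noise level $8\sigma$. If $\sigma\le2\operatorname{diam}\Theta$, then (A.1) gives $\sigma\le16\sqrt{R(\sigma)}$, and the claim follows. Otherwise (A.1) shows that a constant estimator has risk at most $64R(\sigma)$. ∎

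**Proof of Theorem 2.3.** The first inequality is Lemma A.1. For the second, let $m$ be admissible in the definition of $\mathcal W(b)$, take $g$ from the second part of Lemma A.4, and set $f=m\circ g$. Then $B(f)^2<2b+CR(\sigma)$. At almost every $x$, the coordinates of $f$ satisfy
$$\sum_j\|\nabla f_j(x)\|^2\le4\sum_j\big(\operatorname{lip}m_j(g(x))\big)^2\le4S(m)^2.$$
The Gaussian Poincaré inequality yields $V(f)\le4\sigma^2S(m)^2$. ∎

## Appendix B. Proofs for Section 3

**Proof of Theorem 3.1.** *(a) implies (b).* Choose an integer $N\ge\lambda^2$. By (2.1) and (2.2),
$$\lambda^2R(\sigma/\lambda;T)\le NR(\sigma/\sqrt N;T)\le NB(f)^2+V(f)\le(1+o(1))v.$$

*(b) implies (c).* If $L\to\infty$ slowly enough, then $L^3R(\sigma/L^{3/2};T)\le(1+o(1))v$. Apply Theorem 2.2.

*(c) implies (a).* Let $h$ estimate $(T-M)\theta$ with maximal risk $o(v)$, and set $f=MX+h(X)$. Then $B(f)^2=o(v)$ and $\sqrt{V(f)}\le\sigma\|M\|_{\rm HS}+o(\sqrt v)$.

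Finally, let $T=I$ and take $M$ from (c). For $0<\eta<1$, let $P$ be the spectral projection of $(I-M)^*(I-M)$ for the interval $[0,\eta^2)$. Unit vectors $u$ in the range of $P$ satisfy $\|Mu\|\ge1-\eta$. Hence
$$\|P\|_{\rm HS}^2=\operatorname{rank}P\le(1-\eta)^{-2}\|M\|_{\rm HS}^2.$$
We also have $\|(I-M)u\|\ge\eta\|(I-P)u\|$ for all $u$. Thus $I-P=K(I-M)$ for an operator with $\|K\|_{\rm op}\le1/\eta$, and so $R(\sigma;I-P)\le\eta^{-2}R(\sigma;I-M)$. Let $\eta\to0$ slowly enough. ∎

**Proof of Corollary 3.2.** Since $\lambda^2R(\sigma/\lambda)=\sigma^2D(\sigma/\lambda)$, part (i) is Theorem 3.1 with $v=aR(\sigma)$.

For (ii), suppose first that $\underline\kappa=\infty$ and $V(f)\le KR(\sigma)$. Choose $N$ with $\liminf_{\sigma\to0} D(\sigma/\sqrt N)/D(\sigma)>K+1$. Then (2.2) gives $NB(f)^2\ge R(\sigma)$ for small $\sigma$.

If $\underline\kappa<\infty$, choose $\sigma_k\downarrow0$ with $D(\sigma_k/k)\le(\underline\kappa+1)D(\sigma_k)$. Along this sequence, condition (b) holds with $v=(\underline\kappa+1)R(\sigma_k)$. This gives a rate-optimal family whose bias is negligible along $(\sigma_k)$. ∎

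## Appendix C. Proofs for Section 4

Both parts of Proposition 4.3 rest on the following inequality.

**Lemma C.1.** *Let $Z\sim N(0,I_d)$, let $s:\mathbb R^d\to\Theta$ be measurable, and let $U:\mathbb R^d\to\ell_2$ be linear. Let $P$ be a projection with $PU=U$. If $m$ is Lipschitz and $\|m(\theta)-P\theta\|\le B$ on $\Theta$, then*
$$E\langle s(Z),UZ\rangle\le2B\|U\|_{\rm HS}+\|U\|_{\rm op}\,S(m)\sqrt{\operatorname{Var}s(Z)}.\tag{C.1}$$
*In particular, for every $\tau>0$,*
$$E\langle s(Z),UZ\rangle\le\sqrt{R(\tau;P)}\,\Big(2\|U\|_{\rm HS}+\tau^{-1}\|U\|_{\rm op}\sqrt{\operatorname{Var}s(Z)}\Big).\tag{C.2}$$

*Proof.* Set $\tilde s(z)=E\,s(z/2+\sqrt3Z'/2)$ with $Z'\sim N(0,I_d)$. This map is smooth and Lipschitz, and by convexity it takes values in $\Theta$. Its Hermite component of degree $k$ is $2^{-k}$ times that of $s$. Since $k4^{-k}\le1/4$,
$$E\langle\tilde s(Z),UZ\rangle=\tfrac12E\langle s(Z),UZ\rangle,\qquad\sum_iE\|\partial_i\tilde s(Z)\|^2\le\tfrac14\operatorname{Var}s(Z).$$
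As $PU=U$, replacing $\tilde s$ by $m\circ\tilde s$ changes the first expectation by at most $B\,E\|UZ\|\le B\|U\|_{\rm HS}$.

After a rotation of $\mathbb R^d$, we have $Uz=\sum_iu_iz_iw_i$ with orthonormal $w_i$ and $0\le u_i\le\|U\|_{\rm op}$. Write $m_i=\langle m,w_i\rangle$. Gaussian integration by parts and the Cauchy–Schwarz inequality give
$$E\langle m(\tilde s(Z)),UZ\rangle=\sum_iu_i\,E\,\partial_i(m_i\circ\tilde s)(Z)\le\|U\|_{\rm op}\,S(m)\,E\Big(\sum_i\|\partial_i\tilde s(Z)\|^2\Big)^{1/2}.$$
This proves (C.1). For (C.2), let $m$ be the mean function of a nearly minimax estimator of $P\theta$ at noise level $\tau$, and apply Lemma A.1. ∎

**Proof of Proposition 4.3.** Write $R=R(\sigma)$, $D=D(\sigma)$ and $\varphi=\varphi(\sigma)$.

*(i)* Let $P$ have rank $k\le\lceil D\rceil$. By (A.1), $D\ge1/256$, so that $k\le257D$. Draw $\vartheta$ from a finitely supported prior, and work in a finite-dimensional subspace that contains its support and the range of $P$. Let $a(X)=E[\vartheta\mid X]\in\Theta$.

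The error $a(X)-\vartheta$ is orthogonal to all square integrable functions of $X$, and $Z$ is independent of $\vartheta$. Therefore
$$\sigma E\langle a(X),PZ\rangle=E\langle P(a(X)-\vartheta),X-\vartheta\rangle=E\|P(a(X)-\vartheta)\|^2 .$$
The right-hand side is the Bayes risk for $P\theta$. Conditionally on $\vartheta$, apply (C.1) with $s(z)=a(\vartheta+\sigma z)$, with $U=P$, and with the identity as the projection in the lemma. We have $E\operatorname{Var}(a(X)\mid\vartheta)\le E\|a(X)-\vartheta\|^2\le R$. Taking the supremum over priors and the infimum over $m$ gives
$$R(\sigma;P)\le2\sigma\sqrt{bk}+\sigma\sqrt{\mathcal W(b)R}\le\sqrt R\,\Big(2\sqrt{257\,b}+\sigma\sqrt{\mathcal W(b)}\Big).$$
Now take the supremum over $P$.

*(ii)* Take $g:F\to\Theta$ from Lemma A.4 at noise level $\sqrt2\sigma$. With $Z'$ standard normal on $F$, define
$$f(x)=E\,g(x+\sigma Z'),\qquad w(x)=\operatorname{Var}g(x+\sigma Z').$$
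By (2.1), the risk of $f(X_F)$ and the expectation $E_\theta w(X_F)$ are both at most $CR$.

Fix $x$, write $w=w(x)$, and let $J$ be the Jacobian of $f$ at $x$. Then $\|J\|_{\rm op}\le2$. With $s(z)=g(x+\sigma z)$ we have $\sigma J=E[s(Z')Z'^\top]$, so Bessel's inequality gives $\sigma^2\|J\|_{\rm HS}^2\le w$. Split the singular value decomposition as $J=J_1+J_2$, where $J_1$ contains the singular values that are at most $1/\lambda$. Then $E\langle s(Z'),J_iZ'\rangle=\sigma\|J_i\|_{\rm HS}^2$ for $i=1,2$.

Inequality (C.2) with $U=J_1$, $P=I$ and $\tau=\sigma/\lambda$ gives
$$\sigma^2\|J_1\|_{\rm HS}^2\le3\sqrt{wR(\sigma/\lambda)}.$$

Next let $P$ be the projection onto the range of $J_2$. Its rank is at most $\lambda^2w/\sigma^2$. It is therefore a sum of at most $1+\lambda^2w/R$ mutually orthogonal projections of rank at most $\lceil D\rceil$. Estimating these components separately shows that $R(\sigma;P)\le\varphi\,(R+\lambda^2w)$. Inequality (C.2) with $U=J_2$ and $\tau=\sigma$ gives
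$$\sigma^2\|J_2\|_{\rm HS}^2\le4\sqrt{w\varphi\,(R+\lambda^2w)}\le4\lambda\sqrt\varphi\,(R+w).$$

By the Gaussian Poincaré inequality, $\operatorname{Var}_\theta f(X_F)\le\sigma^2E_\theta\|J(X_F)\|_{\rm HS}^2$. Add the two bounds and use $E_\theta w(X_F)\le CR$. ∎

**Proof of Theorem 4.1 and Corollary 4.2.** By (4.1), the estimator in Proposition 4.3(ii) has variance $o(R(\sigma))$ along every sequence $\sigma\to0$ on which $\varphi(\sigma)\to0$. This proves the "if" part of (i) and the "only if" part of (ii).

Conversely, let $(f_\sigma)$ be rate-optimal, so that $B(f_\sigma)^2<KR(\sigma)$ for some $K$ and all small $\sigma$. Fix $\lambda\ge1$ and set $b=KR(\sigma/\lambda)$. Theorem 2.3 gives $\sigma^2\mathcal W(b)\le\lambda^2V(f_{\sigma/\lambda})$. By Proposition 4.3(i) and (2.1),
$$\varphi(\sigma)^2\le CK\,\frac{R(\sigma/\lambda)}{R(\sigma)}+C\lambda^2\,\frac{V(f_{\sigma/\lambda})}{R(\sigma/\lambda)}.\tag{C.3}$$
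By (4.1), the upper limit of the first term as $\sigma\to0$ is arbitrarily small when $\lambda$ is large. This proves the remaining two implications.

The corollary follows because $B(f)^2+V(f)\asymp R(\sigma)$ for every rate-optimal family. ∎

## Appendix D. Proofs for Section 5

**Proof of Theorem 5.1.** Let $c_1\sigma^{2\alpha}\le R(\sigma)<c_2\sigma^{2\alpha}$ for $\sigma\le1$, with $c_2\ge1$.

*(i)* Theorem 2.3 and (2.2) give, for all $\tau$, $b$ and $N$,
$$R(N\tau)\le N\big(2b+CR(\tau)\big)+4N^2\tau^2\mathcal W(b).$$
Since $2\alpha>1$, we can fix $N$ with $c_1N^{2\alpha}\ge N(2+Cc_2)+1$. Set $b_0=N^{-2\alpha}$. For $b\le b_0$, choose $\tau=b^{1/(2\alpha)}$. Then $N\tau\le1$, and the inequality yields $b\le4N^2b^{1/\alpha}\mathcal W(b)$. This is the asserted bound. For a rate-optimal family, both $B(f)^2$ and $V(f)$ are $O(\sigma^{2\alpha})$, and the bound forces both to be of exactly this order.

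*(ii)* If $b\le c_2\sigma^{2\alpha}$, take $N=\lceil(c_2\sigma^{2\alpha}/b)^{1/(2\alpha-1)}\rceil$. Then $NR(\sigma/N)<b$, and (2.3) gives $\mathcal V_\sigma(b)\le c_2N^{2-2\alpha}\sigma^{2\alpha}$. This proves the second case. It also proves the first case for $\sigma^{2\alpha}\le b\le c_2\sigma^{2\alpha}$.

If $c_2\sigma^{2\alpha}\le b\le b_0$, take $N=\lfloor(b/c_2)^{1/\alpha}/\sigma^2\rfloor\ge1$. Then $R(\sqrt N\sigma)<b$, and Theorem 2.1(i) gives $\mathcal V_\sigma(b)\le b/N$. ∎

**Proof of Theorem 5.2.** *(i)* Up to constants, both sets are Besov bodies of smoothness $\beta$. Their minimax risk is of order $\sigma^{4\beta/(2\beta+1)}$; see [4].

On $\Theta_2$, the estimator that keeps the first $k$ observations has squared bias below $k^{-2\beta}$ and variance $k\sigma^2$. This matches the lower bound, because $(1-\alpha)/\alpha=1/(2\beta)$.

On $\Theta_1$, set $s=\beta-1/2$. The upper bound in Theorem 5.1 equals $C\sigma^2(\sigma/b)^{1/s}$. By Theorem 5.1(i), it suffices to match it for $\sigma^2\le b\le c\sigma^{2\alpha}$ with a small constant $c$. Let
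$$k=\lceil4b/\sigma^2\rceil,\qquad q=\lfloor k^{-1}(k\sigma)^{-1/s}\rfloor .$$
Since $k^{-1}(k\sigma)^{-1/s}\asymp(\sigma^{2\alpha}/b)^{1+1/s}$, we have $q\ge336$ when $c$ is small.

Divide the first $kq$ coordinates into $k$ blocks of length $q$. Independently in each block, give one uniformly chosen coordinate the value $\pm\sigma$ with a random sign. Set all other coordinates to zero. The resulting vector $\vartheta$ lies in $\Theta_1$ and has $\|\vartheta\|^2=k\sigma^2$. For $j\le kq$, its posterior mean is
$$E[\vartheta_j\mid X]=\frac{\sigma\sinh(X_j/\sigma)}{\sum_i\cosh(X_i/\sigma)},$$
where the sum runs over the block of $j$. The denominator is at least $q$, and $E\sinh^2(X_j/\sigma)\le e^2\cosh(2)/2\le14$. Hence $E\|E[\vartheta\mid X]\|^2\le14k\sigma^2/q$.

If $B(f)^2<b\le k\sigma^2/4$, then $E\langle f,\vartheta\rangle\ge k\sigma^2/2$ and $E\|f\|^2\le V(f)+3k\sigma^2$. Since $E\langle f,\vartheta\rangle=E\langle f,E[\vartheta\mid X]\rangle$, the Cauchy–Schwarz inequality gives
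$$V(f)\ge k\sigma^2(q/56-3)\ge kq\sigma^2/112\gtrsim\sigma^2(\sigma/b)^{1/s}.$$

*(ii)* Let $\gamma=\alpha/(2-2\alpha)\le1/2$ and $L_j=\log(j+2)$, and define
$$\Theta=\Big\{\sum_jL_j^\gamma|\theta_j|\le1\Big\}.$$
For $\sigma\le1$, set $L=\sigma^{-2/(2\gamma+1)}$ and $r^2=\sigma^{2\alpha}=\sigma^2L=L^{-2\gamma}$.

Let $J=\lfloor e^L\rfloor+1$, so that $L_J\le2L$. The first $J$ unit vectors, multiplied by $r/2$, lie in $\Theta$. Since $\log J>(r/2)^2/\sigma^2$, Lemma A.3 implies $R(\sigma)\gtrsim r^2$.

Estimate $\theta_j$ by zero if $L_j>L$. Otherwise apply soft thresholding to $X_j$ at level $\lambda_j=4r^2L_j^\gamma$. The bias in a thresholded coordinate is at most $\min(|\theta_j|,\lambda_j)$ in absolute value. The squared bias is therefore at most $\sum_j\lambda_j|\theta_j|+L^{-2\gamma}\le5r^2$.

By the Gaussian Poincaré inequality, the variance is at most $\sigma^2\sum_{L_j\le L}P(|X_j|>\lambda_j)$. For these indices, $\lambda_j^2/\sigma^2=16L^{1-2\gamma}L_j^{2\gamma}\ge16L_j$. Those with $|\theta_j|\le\lambda_j/2$ thus contribute at most $\sum_j(j+2)^{-2}\le1$ to the sum. For any $j_0$, the number of remaining indices is at most
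$$j_0+\sum_{j>j_0}\frac{2|\theta_j|}{\lambda_j}\le j_0+\frac1{r^2L_{j_0}^{2\gamma}}.$$
Since $\sigma^2/r^4=L^{2\gamma-1}\le1$, we obtain $V(f)/r^2\le(j_0+1)/L+L_{j_0}^{-2\gamma}$. This proves (5.1). Letting first $\sigma\to0$ and then $j_0\to\infty$ shows that $V(f)=o(r^2)$. ∎

## Appendix E. Proofs for Section 6

In this section, constants may depend on $A$ and $\Theta$, and $n\ge2$. The following lemma combines median-of-means tests [13] with Birgé's selection rule [1].

**Lemma E.1.** *Let $\Pi$ be a projection and let $\mathcal N\subset\Pi\Theta$ be finite. From $\lfloor n/2\rfloor$ observations one can select $\hat a\in\mathcal N$ with the following property. Whenever $a\in\mathcal N$, $\|\Pi\theta-a\|\le\varepsilon$ and $t\ge4\varepsilon$,*
$$P_\theta(\|\hat a-a\|>t)\le2\sum_{a'\in\mathcal N:\ \|a'-a\|>t}e^{-cn\|a'-a\|^2}.$$
*The constant $c>0$ depends only on $A$ and $\operatorname{diam}\Theta$.*

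*Proof.* For each unordered pair $\{a,a'\}$ at distance $\Delta$, let $u$ be a unit vector parallel to $a'-a$. Then $\langle\theta,u\rangle=\langle\Pi\theta,u\rangle$. Form as many disjoint blocks of $\lceil256A/\Delta^2\rceil$ observations as possible. Their number $q$ is at least $c'n\Delta^2-1$. Compute the median of the block means of $Y_u$. The winner of the pair is the point whose inner product with $u$ is closer to this median. If $q=0$ or there is a tie, choose either point.

By Chebyshev's inequality, a block mean deviates from $\langle\theta,u\rangle$ by more than $\Delta/4$ with probability at most $1/16$. The median does so with probability at most $2^q16^{-q/2}=2^{-q}$. Hence, if $\|\Pi\theta-a\|<\Delta/4$, the point $a$ loses with probability at most $2e^{-cn\Delta^2}$.

Let $d(a)$ be the largest distance from $a$ to a point that beats it, or zero if there is none. Let $\hat a$ minimize $d$. Then $\|\hat a-a\|\le\max(d(a),d(\hat a))=d(a)$, and a union bound finishes the proof. ∎

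**Proof of Theorem 6.1.** Write $\sigma=n^{-1/2}$ and $r^2=R(\sigma)$. By (A.1), $r^2\gtrsim1/n$.

*The minimax rate.* By (6.1), Lemma A.3 applies to the sample with $\tau=(2An)^{-1/2}$ in place of $\sigma$. It shows that $R_n^*\gtrsim1/n$. It also shows that an $8\sqrt{R_n^*}$-packing satisfies the hypothesis of Lemma A.4 at noise level $\tau/8$. Hence $r^2\lesssim R(\tau/8)\lesssim R_n^*$.

Conversely, set $\tau^2=4/(cn)$ and $\varepsilon=8\sqrt{R(\tau)}$, with $c$ from Lemma E.1. Apply that lemma with $\Pi=I$ to an $\varepsilon$-packing of $\Theta$ and the first half of the sample. Call the result $\tilde\theta$. By Lemma A.3 in the Gaussian model, the $i$-th nearest neighbour $a'$ of a point $a$ of the packing satisfies $e^{-cn\|a'-a\|^2/2}\le(i+1)^{-2}$. Thus $P_\theta(\|\tilde\theta-\theta\|>t+\varepsilon)\le2e^{-cnt^2/2}$ for $t\ge4\varepsilon$. Integration gives
$$\sup_{\theta\in\Theta}E_\theta\|\tilde\theta-\theta\|^4\lesssim r^4.\tag{E.1}$$
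In particular, $R_n^*\lesssim r^2$.

*(i), necessity.* Averaging an estimator over $N$ independent samples gives
$$NB(f)^2+V(f)\ge NR_{Nn}^*\gtrsim\sigma^2D(\sigma/\sqrt N),$$
with a constant that does not depend on $N$. If $f$ is rate-optimal with negligible bias, then $\limsup_nD(\sigma/\sqrt N)/D(\sigma)$ is bounded uniformly in $N$. By (2.1), $D$ changes by at most a factor two between $n^{-1/2}$ and $(n+1)^{-1/2}$. Therefore $\overline\kappa<\infty$. If $\underline\kappa=\infty$, the same display with a large fixed $N$ gives $B(f)^2\gtrsim r^2$ for every rate-optimal $f$.

*(i), sufficiency.* Let $\overline\kappa<\infty$ and fix $0<\delta<1$. The implied constants below do not depend on $\delta$. Set $\tau=\sigma/\delta^2$ and $v=\overline\kappa\,\tau^2D(\sigma)=\overline\kappa\, r^2/\delta^4$. For fixed $\lambda\ge1$,
$$\lambda^2R(\tau/\lambda)=\tau^2D(\tau/\lambda)\le\tau^2D(\sigma/\lambda)\le(1+o(1))v.$$
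We may therefore apply Theorem 3.1 at noise level $\tau$. For large $n$, it provides a projection $P$ with
$$\operatorname{rank}P\le2\overline\kappa\,nr^2,\qquad R(\tau;I-P)\le\delta^2r^2/64.$$

Let $\Theta'=\{\theta'\in\Theta:\|\theta'-\tilde\theta\|\le r/\delta\}$, and let $\mathcal N$ be a $\delta r$-packing of $(I-P)\Theta'$. Lemma A.3 in the Gaussian model at noise level $\tau$ gives
$$\log\#\mathcal N\le(r/\delta)^2/\tau^2=\delta^2nr^2.$$
Use the second half of the sample to select $\hat a\in\mathcal N$ by Lemma E.1 with $\Pi=I-P$.

Condition on the first half, and suppose that $\theta\in\Theta'$. If $\#\mathcal N=1$, then $\|\hat a-(I-P)\theta\|\le\delta r$. If $\#\mathcal N\ge2$, integrating the tail bound shows that the mean squared error is at most a constant times $\delta^2r^2+n^{-1}\log\#\mathcal N\le2\delta^2r^2$.

If instead $\theta\notin\Theta'$, the error is at most $2\|\tilde\theta-\theta\|$. By (E.1), this event contributes at most $4(\delta/r)^2E_\theta\|\tilde\theta-\theta\|^4\lesssim\delta^2r^2$. Altogether,
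$$\sup_{\theta\in\Theta}E_\theta\|\hat a-(I-P)\theta\|^2\lesssim\delta^2r^2 .$$

Let $(u_j)$ be an orthonormal basis of the range of $P$, and let $\bar Y_{u_j}$ denote the sample means of the statistics in (6.2). Then $\sum_j\bar Y_{u_j}u_j$ is unbiased for $P\theta$ and has variance at most $2A\overline\kappa r^2$. For all large $n$, the estimator $f=\hat a+\sum_j\bar Y_{u_j}u_j$ thus has $B(f)^2\lesssim\delta^2r^2$ and maximal risk $\lesssim r^2$. Letting $\delta\to0$ slowly enough proves the claim.

*(ii)* By (6.1), $\chi^2(Q_{\theta'}^{\otimes n},Q_\theta^{\otimes n})\le\exp(An\|\theta'-\theta\|^2)-1$. Lemma A.1 therefore gives $\mathcal W(b)\le AnV(f)$. For the last statement, apply Proposition 4.3(i) at noise level $\lambda\sigma$ with $b=Kr^2>B(f)^2$. As in (C.3),
$$\varphi(\lambda\sigma)^2\le CK\,\frac{R(\sigma)}{R(\lambda\sigma)}+CA\lambda^2\,\frac{V(f)}{r^2}.$$
By (4.1) and $\liminf_{\sigma\to0}\varphi(\sigma)>0$, a large fixed $\lambda$ yields $V(f)\gtrsim r^2$. ∎
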